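# A short proof of the coloring theorem for the Kohmoto butterfly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Band and Beckus assigned an integer index to each spectral gap of each periodic Kohmoto Hamiltonian. They showed that the index is conserved along a path in a spectral tree, and that the gaps on this path converge to an open gap of the quasiperiodic operator with the same index. Their proof rests on the solution of the Sturmian dry ten Martini problem by Band, Beckus and Loewy. We give a short proof, for every irrational frequency and every nonzero coupling, whose only spectral input is the textbook theory of the integrated density of states. It includes a new, elementary proof of the dry ten Martini theorem for these operators.

## 1. Introduction

### The model

For $\beta\in[0,1]$ and $\lambda\neq0$, define $H_\beta$ on $\ell^2(\mathbb Z)$ by

$$(H_\beta\psi)(n)=\psi(n+1)+\psi(n-1)+\lambda\,\omega_\beta(n)\psi(n),$$

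$$\omega_\beta(n)=\chi_{[1-\beta,1)}(n\beta \bmod 1)=\lfloor (n+1)\beta\rfloor-\lfloor n\beta\rfloor .$$

The integrated density of states is

$$N_\beta(E)=\lim_{n\to\infty}\tfrac1n\,\#\{\text{eigenvalues}\le E\text{ of }H_\beta|_{\{0,\dots,n-1\}}\}.$$

We use the following textbook facts [9].

> **(S)** The limit exists. The function $N_\beta$ is continuous and nondecreasing, and runs from $0$ to $1$. It is constant near $E$ if and only if $E\notin\sigma(H_\beta)$. If $\beta=p/q$, its values on gaps are multiples of $1/q$.

All fractions are in lowest terms. For $\beta=p/q$, each value $n/q$ with $0<n<q$ is taken on an open gap, called the $n$-th gap. We reprove this in Lemma 5. Thus there are $q$ bands, and the $n$-th band is the closure of $\{E: n-1<qN_{p/q}(E)<n\}$.

### The tree and the index

Let $\alpha=[0;a_1,a_2,\dots]$ be irrational, with convergents $\alpha_k=p_k/q_k$. Here $\alpha_0=0/1$ and $q_{-1}=0$. Recall that

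$$q_{k+1}=a_{k+1}q_k+q_{k-1},\qquad \alpha_{k+1}-\alpha_k=\frac{(-1)^k}{q_kq_{k+1}}. \tag{1}$$

The ordered tree $\mathcal T_\alpha$ of [1] has *band vertices*, labeled $A$ or $B$, and *gap vertices*, labeled $G$. For $\lambda>0$, level $0$ reads $A\,G$. The children of a vertex of level $k$ are, from left to right,

$$A\to G(AG)^{a_{k+1}-1},\qquad B\to G(AG)^{a_{k+1}},\qquad G\to B .$$

By induction, level $k$ consists of $q_k$ band vertices alternating with $q_k$ gap vertices. Exactly $q_{k-1}$ of them have label $B$, and the level starts with a band vertex exactly when $k$ is even. For $\lambda<0$ one takes the mirror image of this tree.

The $n$-th band vertex of level $k$ represents the $n$-th band of $H_{\alpha_k}$. A gap vertex with $n$ band vertices to its left represents the $n$-th gap.

Let $v$ be a gap vertex of level $k$. Let $Z_A,Z_B$ count the $A$- and $B$-vertices of that level, and let $z_A,z_B$ count those to the left of $v$. The *index* $\mathfrak c(v)$ is defined by

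$$\mathfrak c(v)\equiv(-1)^k\det\begin{pmatrix}Z_A&z_A\\ Z_B&z_B\end{pmatrix}\pmod{q_k},\qquad -\frac{q_k}2\le \mathfrak c(v)<\frac{q_k}2 .$$

Unbounded gaps have index $0$. For the other gap vertices, define a path $\gamma(v)=(v_0,v_1,v_2,\dots)$ with $v_0=v$, and a *partner* $\tilde v$, as follows.

- If $(-1)^k\mathfrak c(v)>0$, always pass to the rightmost child, and let $\tilde v$ be the right neighbor of $v_1$.
- If $(-1)^k\mathfrak c(v)<0$, always pass to the leftmost child, and let $\tilde v$ be the left neighbor of $v_1$.

The labels along $\gamma(v)$ alternate between $G$ and $B$.

**Theorem 1 (Band–Beckus [1]).** *Let $\lambda\ne0$ and let $\alpha\in(0,1)$ be irrational. Let $v$ represent the $n$-th gap of $H_{\alpha_k}$, where $0<n<q_k$, and put $c=\mathfrak c(v)$.*

*(a) $c$ is the unique solution of $cp_k\equiv n \pmod{q_k}$ in $[-q_k/2,q_k/2)$. In particular, it is nonzero and depends only on $p_k/q_k$ and $n$.*

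*(b) Every gap vertex of $\gamma(v)$ and of $\gamma(\tilde v)$ has index $c$.*

*(c) $H_\alpha$ has a gap $(L,R)$, with $L<R$, on which $N_\alpha=c\alpha \bmod 1$. Along both paths, the endpoints of the gaps converge to $L$ and $R$.*

*(d) One of the two paths takes rightmost children, and its bands shrink to $L$. The other takes leftmost children, and its bands shrink to $R$.*

*(e) The band of any band vertex contains the bands of all its descendants.*

By (a), an integer $c\neq0$ occurs as an index exactly at the levels with $-q_k/2\le c<q_k/2$. So by (c), every number $c\alpha \bmod 1$ labels an open gap of $H_\alpha$. This is the dry ten Martini theorem. The gap labeling theorem [6] says that $N_\alpha\in\mathbb Z\alpha+\mathbb Z$ on every gap, so the paths reach all bounded gaps of $H_\alpha$. We do not use that theorem in any proof below.

### Previous work

Openness of all gaps was proved by Raymond [4] for $\lambda>4$. For small coupling it was proved by Damanik and Gorodetski at the golden mean, and by Mei for eventually periodic continued fractions [7]. Damanik, Gorodetski and Yessen [8] treated the golden mean at every coupling.

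The general case is due to Band, Beckus and Loewy, and their proof occupies two papers. The paper [3] extends Raymond's band hierarchy to all couplings, using an interlacing theorem for Floquet matrices and an induction over all finite continued fractions. The paper [2] shows that distinct infinite paths of the tree give distinct energies, and then transfers Raymond's gap labels from large coupling.

The proof of Theorem 1 in [1] is the only one I know. It takes the band hierarchy and the description of gap edges from these works. It also uses continuity of the spectrum [5] and gap labeling [6]. To these it adds a recursion for the matrices defining $\mathfrak c(v)$ and an inductive case analysis of their determinants.

### What is new

The contribution is the proof, which uses none of [1]–[8]. Call $\ell(\beta)=c\beta+d$, with $c,d\in\mathbb Z$, an *integer line*, and put

$$D_\beta(E)=N_\beta(E)-\ell(\beta).$$

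The analytic part of Theorem 1 reduces to a statement with no tree in it.

**Theorem 2.** *Let $\alpha\in(0,1)$ be irrational, let $0<\ell(\alpha)<1$, and write $\{E:D_\alpha(E)=0\}=[L,R]$. Then $L<R$. Moreover, for each $E$ there is $\varepsilon>0$ such that, for all $\beta$ sufficiently close to $\alpha$,*

$$D_\beta(E)\le-\varepsilon\ \text{ if }E<L,\qquad D_\beta(E)=0\ \text{ if }L<E<R,\qquad D_\beta(E)\ge\varepsilon\ \text{ if }E>R .$$

There are two new steps.

1. A comparison principle for circle maps (Lemma 6) shows that, at a collapsed gap, the suitably signed traces of the periodic transfer matrices would tend to $2$. This contradicts the Fricke identity. The same principle gives the convergence of gaps and the nesting of bands.
2. The tree is the incidence pattern of the uniform partitions of $[0,1]$ into $q_k$ parts (Lemma 7). In this picture the two paths are simply the sequence $\ell(\alpha_k),\ell(\alpha_{k+1}),\dots$, and the conserved index is the slope of $\ell$.

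The tools are classical: rotation numbers for Schrödinger operators [10], the Fricke invariant of the trace map [11], the factorization of Christoffel words [12], and Wannier's lines [13]. Repeatedly replacing one matrix of a pair by their product is also a familiar device; see for example [14]. We do not reprove the finer results of [3], such as strict inclusion and interlacing of bands, which Theorem 1 does not need.

We assume $\lambda>0$ until Section 5.

## 2. Classical preliminaries

### Words

A *Farey interval* is an interval $[p/q,p'/q']\subseteq[0,1]$ with $p'q-pq'=1$. Its *mediant* $(p+p')/(q+q')$ splits it into two Farey intervals, called its *halves*. Every Farey interval arises from $[0,1]$ by repeated splitting. For $r=p/q$, let $w_r$ be the word $\omega_r(0)\cdots\omega_r(q-1)$.

**Lemma 3.** *If $\beta$ lies in a Farey interval $[r,s]$, then $\omega_\beta(0)\omega_\beta(1)\cdots$ is a concatenation of copies of $w_r$ and $w_s$. If $\beta$ is the mediant, then $w_\beta=w_rw_s$.*

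*Proof.* Write $r=p/q$ and $s=p'/q'$. The vectors $\mathbf r=(q,p)$ and $\mathbf s=(q',p')$ form a basis of $\mathbb Z^2$. Put $h(x,y)=\beta x-y$, $a=h(\mathbf r)\ge0$ and $b=-h(\mathbf s)\ge0$.

Draw a polygonal line from the origin, stepping from $P$ by $\mathbf r$ if $h(P)<b$ and by $\mathbf s$ otherwise. Every vertex satisfies $0\le h(P)<a+b$, so the polygon lies on or below the line $y=\beta x$.

Suppose a lattice point $X=P+i\mathbf r+j\mathbf s$ lies strictly above a point of the step from $P$. For an $\mathbf r$-step this forces $j\ge1$ and $i\le0$, so $h(X)\le h(P)-b<0$. For an $\mathbf s$-step it forces $i\le-1$ and $j\ge1$, so $h(X)\le h(P)-a-b<0$. In both cases $X$ is strictly above the line.

Hence the heights of the polygon and of the line have the same integer parts at integer abscissae. This is the first claim. For the mediant $a=b$, so the first two steps are $\mathbf r$ and $\mathbf s$. ∎

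### Circle maps

Consider increasing homeomorphisms $F$ of $\mathbb R$ with $F(\theta+1)=F(\theta)+1$. We write composition as a product. Inequalities between maps, strict or not, are meant at every point. They are preserved by composition on either side.

The translation number $\tau(F)=\lim F^n(\theta)/n$ is monotone in $F$, is invariant under conjugation, and satisfies $\tau(F^m)=m\tau(F)$. It is positive exactly when $F>\mathrm{id}$, and negative exactly when $F<\mathrm{id}$.

Let $e(\theta)=(\cos\pi\theta,\sin\pi\theta)$. We say that $F$ *lifts* $M\in SL_2(\mathbb R)$ if $Me(\theta)$ is always a positive multiple of $e(F(\theta))$. We then write $\operatorname{tr}F=\operatorname{tr}M$. Note that $F+1$ lifts $-M$, and that $F'(\theta)=\|Me(\theta)\|^{-2}$.

**Lemma 4.** *Let $F$ be a lift with $|\tau(F)|<1$, and suppose $F\ge\mathrm{id}$ or $F\le\mathrm{id}$. Then $\operatorname{tr}F=2\cos\pi\tau(F)$.*

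*Proof.* If $|\operatorname{tr}M|<2$, then $M$ is conjugate in $SL_2(\mathbb R)$ to a rotation, whose angle must be $\pi\tau(F)$ modulo $2\pi$.

Otherwise $Me(\theta)=\mu e(\theta)$ for some $\theta$ and some real $\mu$. The integer $F(\theta)-\theta$ equals $\tau(F)$, so it is $0$, and $\mu>0$. Since $\theta$ is an extremum of $F-\mathrm{id}$, we get $1=F'(\theta)=\mu^{-2}$. Hence $\operatorname{tr}M=2$. ∎

### Transfer matrices

The matrix $S_t=\begin{pmatrix}0&-1\\1&-t\end{pmatrix}$ has the lift $f_t$ given by

$$f_t(0)=\tfrac12,\qquad f_t(\theta)=1+\tfrac1\pi\arctan(t-\cot\pi\theta)\quad(0<\theta<1).$$

For $\theta\notin\mathbb Z$, the value $f_t(\theta)$ is strictly increasing in $t$. For $\theta\in\mathbb Z$, it equals $\theta+\frac12$. Also $|f_t-f_{t'}|\le1$ for all $t,t'$.

Fix an arbitrary integer line $\ell(\beta)=c\beta+d$, and define

$$g_0=f_E-d,\qquad g_1=f_{E-\lambda}-c-d,\qquad \Phi_{\beta,n}=g_{\omega_\beta(n-1)}\cdots g_{\omega_\beta(0)} .$$

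These maps depend continuously on $E$, which we show as a superscript when needed. For every $\theta$,

$$D_\beta(E)=\lim_{n\to\infty}\Phi^E_{\beta,n}(\theta)/n. \tag{2}$$

This is Sturm oscillation theory, and we recall the argument. Changing $\theta$ changes $\Phi_{\beta,n}(\theta)$ by a bounded amount, and $\ell$ contributes $-dn-c\lfloor n\beta\rfloor$. So we may take $\theta=\frac12$ and $\ell=0$. For a solution of $H_\beta\psi=E\psi$, the matrix $S_{E-\lambda\omega_\beta(n)}$ sends $(\psi(n-1),\psi(n))$ to $-(\psi(n),\psi(n+1))$. Hence $E$ is an eigenvalue of $H_\beta|_{\{0,\dots,n-1\}}$, necessarily simple, exactly when $\Phi^E_{\beta,n}(\frac12)$ is an integer. This quantity increases strictly with $E$ and tends to $\frac12$ as $E\to-\infty$. Its integer part therefore counts the eigenvalues $\le E$, which gives (2).

For $r=p/q$, write $\Phi_r=\Phi_{r,q}$, so that $\tau(\Phi_r)=qD_r$. To a Farey interval $I=[r,s]$ attach the pair

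$$(U,V)=(U_I,V_I)=\begin{cases}(\Phi_r,\Phi_s)&\text{if }c\ge0,\\ (\Phi_s,\Phi_r)&\text{if }c<0.\end{cases}$$

These pairs have five properties.

**(P1)** *The halves of $I$ carry the pairs $(U,W)$ and $(W,V)$, where $W=VU$ if $c\ge0$ and $W=UV$ if $c<0$.*

**(P2)** *Let $\beta\in I=[p/q,p'/q']$. For infinitely many $n$, the map $\Phi_{\beta,n}$ is a product of at least $n/\max(q,q')$ factors, each equal to $U$ or $V$.*

Both restate Lemma 3.

**(P3)** *For $I=[0,1]$ we have $V\le U$.*

Indeed, $f_E-1\le f_{E-\lambda}\le f_E$. So $g_1\le g_0$ if $c\ge0$, and $g_0\le g_1$ if $c\le-1$.

**(P4)** *For $E<E'$ there is $\delta>0$ such that $\Phi_r^{E'}\ge\Phi_r^E+\delta$ for all rational $r\in(0,1)$.*

The numbers $\theta$ and $g_a(\theta)$ are never both integers. So each of the four maps $g_bg_a$ increases strictly with $E$ at every point. By periodicity and compactness, the gain from $E$ to $E'$ is at least some $\delta>0$. Apply this to the two leftmost factors of $\Phi_r$, and use monotonicity for the others.

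**(P5)** *The traces $x,y,z$ of $U,V,W$ satisfy*

$$x^2+y^2+z^2-xyz-2=\operatorname{tr}(UVU^{-1}V^{-1})=2+\lambda^2 .$$

The first equality is Fricke's identity for $SL_2$. The replacements in (P1) preserve the commutator up to conjugacy, so it suffices to check the second equality for $I=[0,1]$. The signs of the two matrices do not matter. For $S_E$ and $S_{E-\lambda}$ we have $x=-E$, $y=\lambda-E$ and $z=xy-2$. The left side is then $(x-y)^2+2=\lambda^2+2$.

**Lemma 5.** *For $r=p/q$ and $0<n<q$, the set $\{E:N_r(E)=n/q\}$ is not a single point.*

*Proof.* Choose an integer line with $\ell(r)=n/q$. If the set were $\{E_0\}$, we would have $\Phi_r^E>\mathrm{id}$ for $E>E_0$ and $\Phi_r^E<\mathrm{id}$ for $E<E_0$. Then $\Phi_r^{E_0}=\mathrm{id}$. This contradicts (P5) for a Farey interval with endpoint $r$. ∎

## 3. The gaps are open and stable

**Lemma 6 (comparison).** *Let $I$ be a Farey interval and let $\beta\in I$. At every energy,*

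$$D_\beta>0\ \Longrightarrow\ U_I>\mathrm{id},\qquad\qquad D_\beta<0\ \Longrightarrow\ V_I<\mathrm{id}.$$

*Proof.* Let $D_\beta>0$. First observe that the conclusion holds whenever $V_I\le U_I$. Indeed, if $U_I(\theta)\le\theta$ for some $\theta$, then both maps send $(-\infty,\theta]$ into itself. By (P2) and (2), this would give $D_\beta\le0$.

Now induct on the number of splittings leading to $I$. For $[0,1]$, the observation applies by (P3). Suppose an interval containing $\beta$ has $U>\mathrm{id}$, and pass to a half containing $\beta$. If its pair is $(U,W)$, there is nothing to prove. If its pair is $(W,V)$, then $U>\mathrm{id}$ gives $V<W$, and the observation applies again.

The second implication follows by reversing the inequalities and exchanging $U$ and $V$. ∎

**Proof of Theorem 2.** Let $[0,1]=I_0\supset I_1\supset\cdots$ be the successive Farey intervals containing $\alpha$, with maps $U_j,V_j,W_j$. Each step replaces one of $U_j,V_j$ by $W_j$. Both kinds of replacement occur infinitely often, since otherwise the intervals would shrink to a rational endpoint.

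*Step 1: $L<R$.* Suppose $L=R$. Then $D_\alpha$ is negative to the left of this energy and positive to its right. By Lemma 6 and continuity, at this energy

$$V_j\le\mathrm{id}\le U_j\qquad\text{for all }j .$$

Consequently $V_j\le W_j\le U_j$. So the maps $U_j$ decrease with $j$, and the maps $V_j$ increase.

Suppose $V$ has been replaced $m$ times before stage $j$. Then $V_j$ is $V_0$ multiplied, always on the same side, by $m$ maps $U_i\ge U_j$. Since $V_j\le\mathrm{id}$, we obtain

$$\mathrm{id}\le U_j^{\,m}\le V_0^{-1},\qquad\text{and so}\qquad 0\le m\,\tau(U_j)\le\tau(V_0^{-1}).$$

As $m\to\infty$ with $j$, this gives $\tau(U_j)\to0$. Symmetrically, $\tau(V_j)\to0$.

By Lemma 4, the traces of $U_j$ and $V_j$ tend to $2$. So does the trace of $W_j$, which is one of $U_{j+1},V_{j+1}$. In the limit, (P5) reads $2=2+\lambda^2$, a contradiction.

*Step 2: nearby frequencies.* We first show:

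> $(*)$ If $E<E'$ and $U_j^E>\mathrm{id}$ for all $j$, then $D_\beta(E')$ has a positive lower bound for $\beta$ in a neighborhood of $\alpha$.

By (P4), $U_j^{E'}\ge\mathrm{id}+\delta$ for all large $j$. From then on, each replacement of $V$ raises $\min(V^{E'}-\mathrm{id})$ by at least $\delta$. So for some $j$, both $U_j^{E'}$ and $V_j^{E'}$ are at least $\mathrm{id}+\delta$. By (P2) and (2), $D_\beta(E')\ge\delta/\max(q,q')$ for all $\beta\in I_j=[p/q,p'/q']$. This proves $(*)$.

If $E'>R$, pick $E\in(R,E')$. Then $D_\alpha(E)>0$, so Lemma 6 supplies the hypothesis of $(*)$. Hence $D_\beta(E')\ge\varepsilon>0$ for $\beta$ near $\alpha$.

If $E<R$, the conclusion of $(*)$ is false for $E'=R$, because $D_\alpha(R)=0$. So $U_j^E>\mathrm{id}$ fails for some $j$. By Lemma 6, $D_\beta(E)\le0$ for all $\beta\in I_j$.

Symmetrically, for $\beta$ near $\alpha$ we have $D_\beta(E)\le-\varepsilon$ if $E<L$, and $D_\beta(E)\ge0$ if $E>L$. These four statements prove the theorem. ∎

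## 4. The tree

We draw the tree in $[0,1]$, using the density of states as coordinate.

- A gap vertex of level $k$ with $n$ band vertices to its left becomes the *point* $n/q_k$.
- The $n$-th band vertex of level $k$ becomes the *cell* $[\frac{n-1}{q_k},\frac n{q_k})$ if $k$ is even, and $(\frac{n-1}{q_k},\frac n{q_k}]$ if $k$ is odd.

For even $k$, the cells partition $[0,1)$ and the points are the multiples of $1/q_k$ in $(0,1]$. For odd $k$, these two half-open intervals exchange roles.

**Lemma 7.** *(i) The $G$-children of a cell are the points of the next level that lie in it. (ii) The child of a point is the cell of the next level that contains it.*

*Proof.* We induct on the level $k$ of the parent. For $k=0$, (i) holds because the only cell $[0,1)$ contains all points of level $1$.

Let $k\geq1$, and let $J$ be the $n$-th cell of level $k$. By (ii) for level $k-1$, the interval $q_{k-1}J$ contains one integer if $J$ has label $B$, and none if it has label $A$. By (1), the endpoints of $q_{k+1}J$ are those of $q_{k-1}J$, shifted by the integers $a_{k+1}(n-1)$ and $a_{k+1}n$. So $J$ contains $a_{k+1}+1$ points of level $k+1$ in the first case, and $a_{k+1}$ in the second. This is exactly its number of $G$-children. Since children are listed in the order of their parents, (i) follows.

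For (ii), let $x$ be a point of level $k\ge0$. Suppose $k$ is even. By (i), the points of level $k+1$ that precede the child of $x$ are those in $[0,x)$. So the child is $(y,y+1/q_{k+1}]$, where $y$ is the largest multiple of $1/q_{k+1}$ with $y<x$. This cell contains $x$. If $k$ is odd, the preceding points are those in $(0,x]$. The child is then $[y,y+1/q_{k+1})$, where $y$ is the largest multiple with $y\le x$, and it again contains $x$. ∎

**Proof of Theorem 1.**

**(a)** We have $Z_A+Z_B=q_k$, $Z_B=q_{k-1}$ and $z_A+z_B=n$. So the determinant equals $q_kz_B-q_{k-1}n$. By (1), $p_kq_{k-1}\equiv(-1)^{k-1}\pmod{q_k}$. Hence

$$cp_k\equiv(-1)^{k-1}p_kq_{k-1}n\equiv n\pmod{q_k}.$$

Uniqueness holds because $p_k$ and $q_k$ are coprime.

**(b)** By (a), there is an integer line $\ell$ of slope $c$ with $\ell(\alpha_k)=n/q_k$. For $j\ge k$ put $x_j=\ell(\alpha_j)$, which is a multiple of $1/q_j$. Since $0<|c|<q_j$, equation (1) gives

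$$x_{j+1}-x_j=\frac{(-1)^jc}{q_jq_{j+1}},\qquad 0<|x_{j+1}-x_j|<\frac1{q_{j+1}} . \tag{3}$$

No $x_j$ is an integer, because $q_j\nmid c$. So (3) shows inductively that $0<x_j<1$. Thus $x_j$ is a point of level $j$, and its index is $c$ by (a).

Suppose $(-1)^jc>0$. By (3) and Lemma 7(ii), the child of $x_j$ is the cell $J$ with right endpoint $x_{j+1}$. Again by (3),

$$x_j<x_{j+2}<x_{j+1}<x_{j+2}+1/q_{j+2}.$$

So $x_{j+2}$ is the last point of level $j+2$ in $J$. By Lemma 7(i), it is the rightmost child of $J$. If $(-1)^jc<0$, the same holds with left and right exchanged.

Therefore $\tilde v=x_{k+1}$. The gap vertices of $\gamma(v)$ are $x_k,x_{k+2},\dots$, and those of $\gamma(\tilde v)$ are $x_{k+1},x_{k+3},\dots$. All of them have index $c$.

**(c)** The number $\ell(\alpha)$ lies between $x_k$ and $x_{k+1}$, hence in $(0,1)$. By Theorem 2 and (S), $(L,R)$ is an open gap of $H_\alpha$ on which $N_\alpha=\ell(\alpha)=c\alpha\bmod1$.

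The closure of the gap represented by $x_j$ is the zero set of the nondecreasing function $D_{\alpha_j}$. Apply Theorem 2 at the four energies $L\pm\eta$ and $R\pm\eta$, for small $\eta>0$. For large $j$, the endpoints of this zero set are then within $\eta$ of $L$ and $R$.

**(d)** The two paths turn in opposite directions, since $v$ and $\tilde v$ have the same index and lie in consecutive levels.

On the path taking rightmost children, a cell of level $j$ has right endpoint $x_j$. Its band is therefore the closure of $\{E:-1/q_j<D_{\alpha_j}(E)<0\}$. For small $\eta>0$ and large $j$, Theorem 2 gives $D_{\alpha_j}(L-\eta)<-1/q_j$ and $D_{\alpha_j}(L+\eta)=0$. So the band lies in $[L-\eta,L+\eta]$. The other path is symmetric.

**(e)** Let $J$ be a cell of any level $k$, with endpoints $x<x'$. It suffices to treat its $A$-children and its $B$-grandchildren.

Choose integer lines with $\ell(\alpha_k)=x$ and $\ell'(\alpha_k)=x'$. For even $k$, take their slopes in $[0,q_k)$ and $[-q_k,0)$ respectively. For odd $k$, exchange these two ranges. Put $y=\ell(\alpha_{k+1})$ and $y'=\ell'(\alpha_{k+1})$. For even $k$, equation (1) gives

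$$y\in\Big[x,\,x+\tfrac1{q_{k+1}}\Big),\qquad y'\in\Big[x'-\tfrac1{q_{k+1}},\,x'\Big),$$

$$\ell(\alpha_{k+2})\in\Big(y-\tfrac1{q_{k+2}},\,y\Big],\qquad \ell'(\alpha_{k+2})\in\Big(y',\,y'+\tfrac1{q_{k+2}}\Big].$$

For odd $k$, the same holds with open and closed ends exchanged.

By Lemma 7, $y$ and $y'$ are the first and last children of $J$. Also, $\ell(\alpha_{k+2})$ is the left endpoint of the child of $y$, and $\ell'(\alpha_{k+2})$ is the right endpoint of the child of $y'$. So if $E$ is interior to the band of an $A$-child ($j=k+1$) or of a $B$-grandchild ($j=k+2$), then

$$\ell(\alpha_j)<N_{\alpha_j}(E)<\ell'(\alpha_j).$$

Apply Lemma 6, once for each line, to the Farey interval with endpoints $\alpha_k$ and $\alpha_{k+1}$. This interval contains $\alpha_j$. By our choice of slopes, the endpoint $\alpha_k$ carries $U$ for $\ell$ and $V$ for $\ell'$. Since $\tau(\Phi_{\alpha_k})=q_kD_{\alpha_k}$, we obtain $x<N_{\alpha_k}(E)<x'$. So $E$ lies in the band of $J$, and taking closures finishes the proof. ∎

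## 5. Negative coupling

Conjugation by $\psi(n)\mapsto(-1)^n\psi(n)$ turns $H_\beta$ at coupling $-\lambda$ into $-H_\beta$ at coupling $\lambda$. Hence

$$N_{\beta,-\lambda}(E)=1-N_{\beta,\lambda}(-E).$$

Since $1-\ell$ is again an integer line, Lemma 5 and Theorem 2 hold for negative coupling.

The tree is mirrored together with the spectra. So (e) carries over, and Lemma 7 holds with the open and closed ends of the cells exchanged. The proofs of (a)–(d) never use which end of a cell is closed, so they apply unchanged. This proves Theorems 1 and 2 for all $\lambda\ne0$.
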